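\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\bg}{{\bm\gamma}}
\newcommand{\ba}{{\bm\alpha}}
\newcommand{\bh}{{\bm h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_g}

\title{A short proof of the Bernstein--von Mises theorems for Runge--Kutta
posteriors in ordinary differential equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a regression function solves an ordinary differential equation (ODE) with
unknown parameters, it usually has to be computed numerically. Bhaumik and Ghosal
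studied two posterior distributions built on the Runge--Kutta solution. One comes
from an approximate likelihood, and the other from projecting a spline posterior
onto the family of numerical solutions. Their Bernstein--von Mises theorems allow
both the regression function and the error law to be misspecified, and rest on
twelve lemmas and the general theory of misspecified posteriors. We give short,
direct proofs of both theorems, in total variation and for the full range of grid
sizes and numbers of knots. The first follows from one Taylor expansion and
dominated convergence. For the second we use the fact that the equation defining
the projection is linear in the projected function. It can therefore be solved
explicitly for a Gaussian vector of the same dimension as the parameter, and a
change of variables finishes the proof. No tests, uniform-norm contraction rates or
local asymptotics of regression splines are needed.
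\end{abstract}

\section{Introduction}

Models for interacting populations, epidemics and drug concentrations often specify
the rate at which a quantity changes, and not the quantity itself. The mean response
$f_\bt$ is then known only as the solution of
\begin{equation}\label{ode}
\frac{df_\bt(t)}{dt}=F(t,f_\bt(t),\bt),\qquad t\in[0,1],\qquad f_\bt(0)=y_0,
\end{equation}
and the parameter $\bt\in\Theta\subset\R^p$ is to be estimated from noisy
observations. Closed forms are rare, so $f_\bt$ is commonly replaced by the output
$f_{\bt,r}$ of the four stage Runge--Kutta method (RK4) on $r$ grid points.

Least squares estimation with a numerical solution was analyzed by \citet{xue}. The
two-step methods of \citet{varah} and \citet{nbrunel} avoid the solver by smoothing
the data first and then matching derivatives, and \citet{bg15} developed a Bayesian
version. These methods are fast but in general inefficient.

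\citet{bg17}, cited below as BG, obtained efficiency in two ways. Their Runge--Kutta
sieve Bayesian method (RKSB) puts $f_{\bt,r}$ into a Gaussian likelihood. Their
Runge--Kutta two-step Bayesian method (RKTB) draws a curve from a spline posterior
and reports the parameter whose numerical solution is nearest to it. Theorems 4.1
and 4.2 of BG say that both posteriors are asymptotically normal in total variation.
The proof of the first verifies the conditions of \citet{kv} in five lemmas, two of
which construct tests. The proof of the second takes seven more lemmas, including
uniform-norm bounds for the spline posterior and pointwise variance estimates for
regression splines. The extension to higher order equations in \citet{bg17b} reuses
these lemmas. We are not aware of another proof of the second theorem.

For posteriors defined by a smooth criterion, a more direct route is Laplace's
method, as in \citet{walker}. \citet{miller} gives a concise modern version, which
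expands around the minimizer of the criterion and requires a cubic bound on the
remainder. \citet{vbrunel} replaces smoothness by log-concavity, which is not
available here. For functionals of a nonparametric posterior, \citet{cr} and
\citet{rosa} give general theorems on weak convergence.

In this paper we prove both theorems of BG from first principles. For RKSB we use
Laplace's method, arranged so that it needs neither a minimizer of the criterion,
nor third derivatives, nor a preliminary truncation of the error variance. The main
simplification concerns RKTB. We write the posterior curve as
$w+n^{-1/2}\bm D^T\bm Z$, where $\bm Z$ is a Gaussian $p$-vector independent of $w$.
The first order condition for $\bt$ is nonlinear in $\bt$ but linear in $\bm Z$.
Solving it for $\bm Z$ gives
\[
\bm Z=\bm T_n\big(\sqrt n(\bt-\bt_0)\big)
\]
for an explicit map $\bm T_n$ that is close to the identity together with its
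derivative. This one identity gives the rate and the total variation limit. We never
have to show that the projection is unique or that it depends smoothly on the curve.

The ingredients have precedents. Reading the law of a minimum contrast estimator off
its estimating equation goes back at least to \citet{pazman} and \citet{skovgaard}.
Conditioning on all but finitely many Gaussian directions is the stratification
method \citep{dls}, and general results on convergence in variation of image measures
are given by \citet{abp}. Our bound on the Gram matrix is the second moment argument
familiar from series regression \citep{newey}. What we add is their combination in
the present problem; none of the theorems of these papers is invoked.

Notation and the standard facts that we use are collected in Section 2. Section 3
describes the model and the two posteriors, and Section 4 states the theorems. They
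are proved in Section 5 with the help of two lemmas, which occupy Section 6. An
elementary property of RK4 is checked in Section 7. Numbered references to BG are to
the arXiv version.

\section{Notations and preliminaries}

Vectors are columns, and $\|\cdot\|$ is the Euclidean or the operator norm. One dot
and two dots denote the first and second derivatives with respect to the parameter.
For a density $g$ on $[0,1]$ we write $\ip{u}{v}=\int_0^1uvg$, taken entrywise for
vectors and matrices, and $\|u\|_g^2=\int_0^1\|u\|^2g$. The empirical measure is
$\mathbb P_n$, the true law of one observation is $P_0$, and
$\mathbb G_n=\sqrt n(\mathbb P_n-P_0)$. We write $a_n\ll b_n$ for $a_n/b_n\to0$. For
probability measures,
\begin{equation}\label{tv}
\|P_1-P_2\|_{TV}=\sup_{\mathcal A}|P_1(\mathcal A)-P_2(\mathcal A)|
=\sup_{\mathcal A}\{P_1(\mathcal A)-P_2(\mathcal A)\},
\end{equation}
as one sees by taking complements. Thus a one-sided bound is enough.

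The set $\Theta$ is compact, and \eqref{ode} has a solution on $[0,1]$ for each
$\bt\in\Theta$. The function $F(t,y,\bt)$ is defined for $\bt$ in a neighborhood of
$\Theta$, and it and its derivatives in $(y,\bt)$ up to order two are continuous.
Hence $f_\bt(t)$, $\dot f_\bt(t)$ and $\ddot f_\bt(t)$ are continuous in $(\bt,t)$.
An RK4 step of length $\tau$ from $(t,y)$ leads to $y+\tau\Phi(t,y,\bt,\tau)$, where
$\Phi=(\kappa_1+2\kappa_2+2\kappa_3+\kappa_4)/6$ and
\begin{align*}
\kappa_1&=F(t,y,\bt),&\kappa_2&=F(t+\tau/2,y+\tau\kappa_1/2,\bt),\\
\kappa_3&=F(t+\tau/2,y+\tau\kappa_2/2,\bt),&\kappa_4&=F(t+\tau,y+\tau\kappa_3,\bt).
\end{align*}
Stepping along $r$ equispaced grid points defines $f_{\bt,r}$, with a shortened last
step when $t$ is not on the grid. Following BG, we take $r=r_n\gg n^{1/8}$ and work
under the classical error bound for RK4 with smooth $F$ \citep{henrici}, which is
their (2.1):
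\begin{equation}\label{rk}
\delta_n:=\sup_{\bt\in\Theta,\,t\in[0,1]}
\big\{|f_{\bt,r_n}(t)-f_\bt(t)|+\|\dot f_{\bt,r_n}(t)-\dot f_\bt(t)\|\big\}
=O(r_n^{-4})=o(n^{-1/2}).
\end{equation}

Let $\bm N=(N_1,\ldots,N_{k_n+m-1})^T$ be the B-splines of order $m$ for a partition
of $[0,1]$ into $k_n\to\infty$ intervals, all of length of exact order $1/k_n$. The
pseudo-uniform knots of BG have this property. We use three textbook facts
(\citealp[Chapters IX and XII]{deboor}; \citealp[Chapter 5]{dl}).
\begin{itemize}
\item[(S1)] $N_j\ge0$ and $\sum_jN_j=1$, so that $\|\bm N(t)\|\le1$.
\item[(S2)] $\int_0^1(\bm\beta^T\bm N)^2dt\ge c\|\bm\beta\|^2/k_n$ for all $\bm\beta$,
with $c>0$ independent of $n$.
\item[(S3)] The uniform distance from a function $u$ to the span of the $N_j$ is
$o(1)$ if $u$ is continuous, and $O(k_n^{-m})$ if $u\in C^m([0,1])$.
\end{itemize}

We also use the uniform law of large numbers \citep[Example 19.8]{vdv}: if $\psi_\bg$
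is continuous in $\bg$ on a compact set and $P_0\sup_\bg|\psi_\bg|<\infty$, then
$\sup_\bg|(\mathbb P_n-P_0)\psi_\bg|\to0$ almost surely.

Finally, limit statements for nonrandom sequences carry over to random ones. Let
$a_n,b_n,d_n$ be nonnegative functions such that $d_n(x_n)\to0$ for every sequence
$x_n$ with $a_n(x_n)\to0$ and $b_n(x_n)=O(1)$. Then, for random $\xi_n$,
\begin{equation}\label{transfer}
a_n(\xi_n)=o_P(1),\quad b_n(\xi_n)=O_P(1)\quad\Longrightarrow\quad d_n(\xi_n)=o_P(1).
\end{equation}
Indeed, choose $\epsilon_n\to0$ with $P(a_n(\xi_n)>\epsilon_n)\to0$, and note that
for each large $L$ the supremum of $d_n$ over $\{a_n\le\epsilon_n,\,b_n\le L\}$ tends
to zero.

\section{Model assumptions and prior specifications}

We observe $Y_i=f_0(X_i)+\varepsilon_i$, $i=1,\ldots,n$, and write $\bm X$, $\bm Y$,
$\bm\varepsilon$ for the corresponding vectors. The $X_i$ are i.i.d.\ with density
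$g$. The $\varepsilon_i$ are i.i.d.\ and independent of $\bm X$, with mean zero,
variance $\sigma_0^2>0$ and a finite fourth moment. The function $f_0\in C^m([0,1])$
need not solve \eqref{ode} for any $\bt$. Both methods treat the errors as
$N(0,\sigma^2)$ and give $\sigma^2$ an inverse gamma prior with shape $a$ and scale
$b$. Put
\[
Q(\bt)=P_0(Y-f_\bt(X))^2=\sigma_0^2+\|f_0-f_\bt\|_g^2 .
\]
\begin{itemize}
\item[(A1)] $Q$ has a unique minimizer $\bt_0$, which is interior to $\Theta$.
\item[(A2)] $\bm J=\frac12\ddot Q(\bt_0)
=\ip{\dot f_{\bt_0}}{\dot f_{\bt_0}^T}-\ip{\ddot f_{\bt_0}}{f_0-f_{\bt_0}}$ is
nonsingular.
\end{itemize}
Since $\bt_0$ is an interior minimizer, $\bm J$ is positive definite and
\begin{equation}\label{orth}
\ip{\dot f_{\bt_0}}{f_0-f_{\bt_0}}=\bm0 .
\end{equation}
By compactness, $Q(\bt_n)\to Q(\bt_0)$ implies $\bt_n\to\bt_0$.

\subsection{Runge--Kutta Sieve Bayesian Method (RKSB)}

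Let $\bg=(\bt,\sigma^2)$, $\sigma_*^2=Q(\bt_0)$ and $\bg_0=(\bt_0,\sigma_*^2)$. The
working log-likelihood of one observation is, up to a term free of $\bg$,
\[
\ell_{\bg,n}(x,y)=-\tfrac12\log\sigma^2-(y-f_{\bt,r_n}(x))^2/(2\sigma^2),
\]
and $\ell_\bg$ is the same expression with $f_\bt$ in place of $f_{\bt,r_n}$.
\begin{itemize}
\item[(A3)] Under the prior, $\bt$ is independent of $\sigma^2$ and has a density
that is continuous and positive near $\bt_0$.
\end{itemize}
The joint prior is $\Pi$, its density near $\bg_0$ is $\pi$, and the posterior $\Pi_n$
is proportional to $\exp(n\mathbb P_n\ell_{\bg,n})\,\Pi(d\bg)$.

\subsection{Runge--Kutta Two-step Bayesian Method (RKTB)}

Here the regression function is modeled as $f=\bm\beta^T\bm N$, with prior
$\bm\beta\mid\sigma^2\sim N(\bm0,\sigma^2n^2k_n^{-1}\bm I)$. Let $\bm X_n$ be the
matrix with rows $\bm N(X_i)^T$. By conjugacy,
\begin{equation}\label{post}
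\bm\beta\mid\bm X,\bm Y,\sigma^2\sim N\big(\tilde{\bm\beta},\,
\sigma^2(\bm X_n^T\bm X_n+k_nn^{-2}\bm I)^{-1}\big),\qquad
\tilde{\bm\beta}=(\bm X_n^T\bm X_n+k_nn^{-2}\bm I)^{-1}\bm X_n^T\bm Y,
\end{equation}
and the posterior of $\sigma^2$ is the law of
\begin{equation}\label{postvar}
\big(2b+\|\bm Y-\bm X_n\tilde{\bm\beta}\|^2+k_nn^{-2}\|\tilde{\bm\beta}\|^2\big)
\big/\chi^2_{n+2a}.
\end{equation}
Let $\bt$ be any minimizer of $\bm\eta\mapsto\|f-f_{\bm\eta,r_n}\|_g$ over $\Theta$,
chosen as a measurable function of $f$. Its induced posterior is $\Pi_n^*$. For this
method we assume the following.
\begin{itemize}
\item[(A4)] The density $g$ is bounded away from zero.
\end{itemize}

\begin{remark}
This is the setting of BG. Their (A1) and (A5) each say that $Q$ has a unique
minimizer. Their matrices $\bm V_{\bt_0}$ and $\bm J_{\bt_0}$ both equal $\bm J$, so
their (A2) and (A6) are our (A2), and their (A3) and (A4) are our (A3). We have
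spelled out some conditions that they use without listing them. These are the
interior position of $\bt_0$, two continuous derivatives in the parameter, uniformity
of \eqref{rk} in $\bt$, and (A4), which is required by the eigenvalue bounds they
take from \citet{zsw}. Their assumption of a finite moment generating function is
not needed.
\end{remark}

\section{Main results}

Assumptions (A1) and (A2) are in force throughout. The two theorems below carry the
same numbers as in BG.

\begin{theorem}\label{thm1}
Assume (A3), and let
\[
\bm V=\begin{pmatrix}\sigma_*^{-2}\bm J&\bm0\\\bm0^T&\sigma_*^{-4}/2\end{pmatrix},
\qquad\bm\Delta_n=\bm V^{-1}\mathbb G_n\dot\ell_{\bg_0,n}.
\]
Then $\bm\Delta_n=O_{P_0}(1)$ and
\[
\big\|\Pi_n\big(\sqrt n(\bg-\bg_0)\in\cdot\mid\bm X,\bm Y\big)
-N(\bm\Delta_n,\bm V^{-1})\big\|_{TV}=o_{P_0}(1).
\]
In particular, the posterior contracts at $\bg_0$ at the rate $n^{-1/2}$.
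\end{theorem}

\begin{remark}
The statement in BG shows the covariance as $\sigma_*^2\bm V^{-1}$. The extra factor
is a misprint: their proof ends with $\bm V^{-1}$, which is also the matrix given in
\citet{bg17b}.
\end{remark}

For RKTB, put $\bm C=\bm J^{-1}\dot f_{\bt_0}$, $\bm B=\ip{\bm C}{\bm C^T}$,
$\bm H_n=\ip{\bm N}{\bm C^T}$ and
\[
\bm\mu_n=\sqrt n\big\{\bm H_n^T(\bm X_n^T\bm X_n)^{-1}\bm X_n^T\bm Y-\ip{\bm C}{f_0}\big\},
\qquad\bm\Sigma_n=n\bm H_n^T(\bm X_n^T\bm X_n)^{-1}\bm H_n .
\]
The inverse exists with probability tending to one, by Lemma \ref{spline} below.

\begin{theorem}\label{thm2}
Assume (A4), and suppose that $\bm B$ is nonsingular, $m\ge2$ and
$n^{1/(2m)}\ll k_n\ll n^{1/2}$. Then $\bm\mu_n=O_{P_0}(1)$,
$\bm\Sigma_n=\bm B+o_{P_0}(1)$ and
\[
\big\|\Pi_n^*\big(\sqrt n(\bt-\bt_0)\in\cdot\mid\bm X,\bm Y\big)
-N(\bm\mu_n,\sigma_0^2\bm\Sigma_n)\big\|_{TV}=o_{P_0}(1).
\]
\end{theorem}

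\begin{remark}
BG require $m\ge3$. Their Lemma 9 shows that $\sqrt n(\bt-\bt_0)$ is close to a linear
functional of $f$, and they then study that functional. This gives a weak
approximation, but closeness of two random vectors does not by itself control total
variation, as rounding a Gaussian vector to a fine lattice shows. Lemma \ref{proj}
below gives total variation directly.
\end{remark}

The theorems yield efficiency of the Bayes estimator for absolute error loss.

\begin{corollary}
Suppose in addition that $f_0=f_{\bt_0}$ and that the errors are normal. For either
method, the vector $\hat\bt$ of posterior medians of the coordinates of $\bt$ is such
that $\sqrt n(\hat\bt-\bt_0)$ converges in law to $N(\bm0,\sigma_0^2\bm J^{-1})$. The
limiting covariance is the inverse Fisher information.
\end{corollary}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $v=\sigma^2$ and $Q_n(\bt)=\mathbb P_n(Y-f_{\bt,r_n}(X))^2$, and put
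\[
M_n(\bg)=-\mathbb P_n\ell_{\bg,n}=\tfrac12\{\log v+Q_n(\bt)/v\},\qquad
\bar M_n(\bg)=-\mathbb P_n\ell_\bg,\qquad M(\bg)=-P_0\ell_\bg .
\]
Since $M(\bg)=\frac12\{\log v+Q(\bt)/v\}$, we have $\dot M(\bg_0)=\bm0$ and
$\ddot M(\bg_0)=\bm V$. Fix $c>0$ and a closed ball $U\subset\Theta\times(0,\infty)$
centered at $\bg_0$ on which $\pi$ is continuous and all eigenvalues of $\ddot M$ are
at least $3c$. By \eqref{rk},
$\|\dot\ell_{\bg,n}-\dot\ell_\bg\|\le O(\delta_n)(1+|Y|)$ on $U$. Also
$(Y-f_\bt(X))^2$ on $\Theta$ and $\ddot\ell_\bg$ on $U$ are bounded by a multiple of
$1+Y^2$. Hence \eqref{rk} and the uniform law of large numbers give, almost surely,
\begin{equation}\label{lln}
\sup_\Theta|Q_n-Q|\to0,\qquad
\sup_U\|\ddot{\bar M}_n-\ddot M\|\to0,\qquad
\sup_U\|\dot M_n-\dot{\bar M}_n\|=O(\delta_n).
\end{equation}
The vector $\bm s_n=\mathbb G_n\dot\ell_{\bg_0,n}$ has mean zero and bounded variance,
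so it is $O_{P_0}(1)$. As $P_0\dot\ell_{\bg_0}=\bm0$, it satisfies
$\bm s_n=-\sqrt n\dot{\bar M}_n(\bg_0)+o(1)$ almost surely. Fix a data sequence for
which this relation and \eqref{lln} hold.

We first bound $M_n$ outside $U$. With $\psi(x)=x-1-\log x\ge0$,
\[
2M_n(\bg)=1+\log Q_n(\bt)+\psi(Q_n(\bt)/v),\qquad
2M_n(\bg_0)\to1+\log\sigma_*^2 .
\]
Suppose that $M_n(\bg_n)\le M_n(\bg_0)+o(1)$ along a subsequence, where
$\bg_n=(\bt_n,v_n)$. Since $Q_n\ge\sigma_*^2-o(1)$ on $\Theta$, this forces
$Q_n(\bt_n)\to\sigma_*^2$ and $\psi(Q_n(\bt_n)/v_n)\to0$. The first limit gives
$\bt_n\to\bt_0$, and the second then gives $v_n\to\sigma_*^2$. Therefore, for some
$c'>0$ and all large $n$,
\begin{equation}\label{sep}
M_n(\bg)-M_n(\bg_0)\ge c'\quad\text{for all }\bg\notin U .
\end{equation}

Next, for $\bh\in U_n:=\sqrt n(U-\bg_0)$, define $q_n(\bh)$ by
\[
n\{M_n(\bg_0+\bh/\sqrt n)-M_n(\bg_0)\}=-\bh^T\bm s_n+q_n(\bh).
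\]
Expand $\bar M_n$ to second order and apply the mean value theorem to $M_n-\bar M_n$.
As $\sqrt n\delta_n\to0$, we obtain
$q_n(\bh)=\frac12\bh^T\ddot{\bar M}_n(\bg')\bh+o(1)\|\bh\|$ uniformly on $U_n$, with
$\bg'$ between $\bg_0$ and $\bg_0+\bh/\sqrt n$. Thus
\begin{equation}\label{dom}
q_n(\bh)\to\tfrac12\bh^T\bm V\bh\ \text{ for each }\bh,\qquad
q_n(\bh)\ge c\|\bh\|^2-\|\bh\|\ \text{ on $U_n$ for large $n$}.
\end{equation}

Let $\lambda_n$ be the image of the measure
$n^{(p+1)/2}e^{-n\{M_n(\bg)-M_n(\bg_0)\}}\Pi(d\bg)$ under
$\bg\mapsto\sqrt n(\bg-\bg_0)$. Let $\lambda_n'$ have density
$\pi(\bg_0)\exp(\bh^T\bm s_n-\frac12\bh^T\bm V\bh)$. After normalization these are the
two laws in the theorem. If $\|\bm s_n\|\le L$, then by \eqref{sep} the total mass of
$|\lambda_n-\lambda_n'|$ is at most
\[
n^{(p+1)/2}e^{-c'n}+\int e^{L\|\bh\|}
\Big|1_{U_n}(\bh)\,\pi(\bg_0+\bh/\sqrt n)\,e^{-q_n(\bh)}
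-\pi(\bg_0)\,e^{-\bh^T\bm V\bh/2}\Big|\,d\bh .
\]
For each $L$ this bound tends to zero, by \eqref{dom} and dominated convergence. The
distance between the normalized measures is at most twice the bound divided by the
mass of $\lambda_n'$, and that mass is at least the positive constant
$\pi(\bg_0)\int e^{-\bh^T\bm V\bh/2}d\bh$. Since $\bm s_n=O_{P_0}(1)$, the theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $P$ be the joint law of the data and a posterior draw $(\sigma^2,f)$. We pass to
orthonormal coordinates. With $\bm\Omega=\ip{\bm N}{\bm N^T}$, the entries of
$\bm e=\bm\Omega^{-1/2}\bm N$ are orthonormal in $L_2(g)$, and $f=\ba^T\bm e$ for
$\ba=\bm\Omega^{1/2}\bm\beta$. Put
\[
\bm K=\ip{\bm e}{\bm C^T},\qquad\bm W=\bm X_n\bm\Omega^{-1/2},\qquad
\bm\Gamma=n^{-1}\bm W^T\bm W,\qquad
\tilde{\bm\Gamma}=\bm\Gamma+k_nn^{-3}\bm\Omega^{-1}.
\]
By \eqref{post}, given the data and $\sigma^2$, the vector $\ba$ is normal with mean
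$\tilde\ba=n^{-1}\tilde{\bm\Gamma}^{-1}\bm W^T\bm Y$ and covariance
$n^{-1}\sigma^2\tilde{\bm\Gamma}^{-1}$. Under the same conditioning,
\[
\bm Z:=\sqrt n\ip{\bm C}{f-f_0}=\sqrt n\{\bm K^T\ba-\ip{\bm C}{f_0}\}
\sim N(\tilde{\bm\mu},\sigma^2\tilde{\bm\Sigma}),
\]
where $\tilde{\bm\mu}=\sqrt n\{\bm K^T\tilde\ba-\ip{\bm C}{f_0}\}$ and
$\tilde{\bm\Sigma}=\bm K^T\tilde{\bm\Gamma}^{-1}\bm K$. Lemma \ref{spline} below gives
the assertions on $\bm\mu_n$ and $\bm\Sigma_n$, and shows that
\begin{equation}\label{close}
\tilde{\bm\mu}=\bm\mu_n+o_P(1),\qquad
\sigma^2\tilde{\bm\Sigma}=\sigma_0^2\bm B+o_P(1),\qquad\|f-f_0\|_g=o_P(1).
\end{equation}
In particular $\bm Z=O_P(1)$.

Now regress $f$ on $\bm Z$. That is, write
\[
f=w+n^{-1/2}\bm D^T\bm Z,\qquad
\bm D=\tilde{\bm\Sigma}^{-1}\bm K^T\tilde{\bm\Gamma}^{-1}\bm e .
\]
The coefficient vector of $w$ is
$\ba-n^{-1/2}\tilde{\bm\Gamma}^{-1}\bm K\tilde{\bm\Sigma}^{-1}\bm Z$. Given the data
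and $\sigma^2$, it is jointly normal with $\bm Z$ and uncorrelated with it. So
$\bm Z$ still has the law $N(\tilde{\bm\mu},\sigma^2\tilde{\bm\Sigma})$ given
$\xi_n=(\bm X,\bm Y,\sigma^2,w)$. The definitions and Lemma \ref{spline} give, in
turn,
\[
\ip{\bm C}{\bm D^T}=\bm I,\qquad\ip{\bm C}{w-f_0}=\bm0,\qquad
\|\bm D\|_g=O_P(1),\qquad\|w-f_0\|_g=o_P(1).
\]
These are the hypotheses of Lemma \ref{proj} below. By that lemma and
\eqref{transfer}, the law of $\sqrt n(\bt-\bt_0)$ given $\xi_n$ is within $o_P(1)$ of
$N(\tilde{\bm\mu},\sigma^2\tilde{\bm\Sigma})$ in total variation. The latter is within
$o_P(1)$ of $N(\bm\mu_n,\sigma_0^2\bm\Sigma_n)$, because the means differ by $o_P(1)$
and both covariances tend to the positive definite matrix $\sigma_0^2\bm B$. Thus
\[
d_n:=\big\|P\big(\sqrt n(\bt-\bt_0)\in\cdot\mid\xi_n\big)
-N(\bm\mu_n,\sigma_0^2\bm\Sigma_n)\big\|_{TV}=o_P(1).
\]
Averaging over $(\sigma^2,w)$ bounds the distance in the theorem by
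$\E(d_n\mid\bm X,\bm Y)$. This is $o_{P_0}(1)$, since $d_n\le1$ implies $\E d_n\to0$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Here $\bm J=\ip{\dot f_{\bt_0}}{\dot f_{\bt_0}^T}$, $\bm B=\bm J^{-1}$ and
$\sigma_*^2=\sigma_0^2$, and $\bm V$ is the Fisher information for $\bg$. By the
theorems, $\sqrt n(\hat\bt-\bt_0)$ differs by $o_{P_0}(1)$ from the first $p$
coordinates of $\bm\Delta_n$ for RKSB, and from $\bm\mu_n$ for RKTB. In the first case,
$\bm s_n=\mathbb G_n\dot\ell_{\bg_0}+o_{P_0}(1)$ by Chebyshev's inequality, and the
central limit theorem applies. In the second, the leading term of \eqref{mu} below is
$N(\bm0,\sigma_0^2\bm\Sigma_n)$ given $\bm X$, and $\bm\Sigma_n\to\bm J^{-1}$ in
probability.
\end{proof}

\section{Proofs of technical lemmas}

Both lemmas concern RKTB. The first contains everything we need about the spline
posterior, in the notation of the proof of Theorem \ref{thm2}.

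\begin{lemma}\label{spline}
Under the conditions of Theorem \ref{thm2}:
\begin{itemize}
\item[(i)] $\|\bm\Gamma-\bm I\|$ and $\|\tilde{\bm\Gamma}-\bm I\|$ are $o_P(1)$,
$\bm K^T\bm K\to\bm B$, and $\bm\Sigma_n$ and $\tilde{\bm\Sigma}$ are $\bm B+o_P(1)$;
\item[(ii)] $\bm\mu_n=O_P(1)$ and $\tilde{\bm\mu}=\bm\mu_n+o_P(1)$;
\item[(iii)] $\sigma^2=\sigma_0^2+o_P(1)$ and $\|f-f_0\|_g=o_P(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (S2) and (A4), $\|\bm\Omega^{-1}\|=O(k_n)$. The matrix $n^{-1}\bm X_n^T\bm X_n$
is an average of i.i.d.\ matrices with mean $\bm\Omega$. Summing the variances of its
entries and using (S1),
\[
\E\|n^{-1}\bm X_n^T\bm X_n-\bm\Omega\|^2\le n^{-1}\E\|\bm N(X_1)\|^4\le n^{-1}.
\]
Hence $\|\bm\Gamma-\bm I\|=O_P(k_n/\sqrt n)=o_P(1)$. Also
$\|\tilde{\bm\Gamma}-\bm\Gamma\|=O(k_n^2/n^3)=o(n^{-2})$. The function $\bm K^T\bm e$
is the projection of the continuous function $\bm C$ onto the splines. It converges to
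$\bm C$ in $L_2(g)$ by (S3), so $\bm K^T\bm K\to\bm B$. It remains to note that
$\bm\Sigma_n=\bm K^T\bm\Gamma^{-1}\bm K$.

(ii) Since $k_n^{-m}\ll n^{-1/2}$, (S3) provides $\ba_*$ with
$\sup_t|\ba_*^T\bm e(t)-f_0(t)|=o(n^{-1/2})$. Then $\|\ba_*\|=O(1)$, and
$\bm Y=\bm W\ba_*+\bm\varepsilon+\bm\rho$ with $\|\bm\rho\|=o(1)$. By (i),
$\|\bm W\|=O_P(\sqrt n)$, so the least squares estimator satisfies, in Euclidean norm,
\[
\hat\ba:=n^{-1}\bm\Gamma^{-1}\bm W^T\bm Y
=\ba_*+n^{-1}\bm\Gamma^{-1}\bm W^T\bm\varepsilon+o_P(n^{-1/2}).
\]
As $\bm\mu_n=\sqrt n\{\bm K^T\hat\ba-\ip{\bm C}{f_0}\}$ and
$\sqrt n\ip{\bm C}{\ba_*^T\bm e-f_0}\to\bm0$, this gives
\begin{equation}\label{mu}
\bm\mu_n=n^{-1/2}\bm K^T\bm\Gamma^{-1}\bm W^T\bm\varepsilon+o_P(1).
\end{equation}
Given $\bm X$, the leading term has mean zero and covariance $\sigma_0^2\bm\Sigma_n$,
so $\bm\mu_n=O_P(1)$. Moreover
$\E\|n^{-1}\bm W^T\bm\varepsilon\|^2=\sigma_0^2(k_n+m-1)/n\to0$, whence
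$\|\hat\ba-\ba_*\|=o_P(1)$. Therefore
$\hat\ba-\tilde\ba=\tilde{\bm\Gamma}^{-1}(\tilde{\bm\Gamma}-\bm\Gamma)\hat\ba$ has norm
$o_P(n^{-2})$, and $\tilde{\bm\mu}=\bm\mu_n+o_P(1)$.

(iii) We have just seen that $\|\tilde\ba-\ba_*\|=o_P(1)$. In \eqref{postvar}, the
residual $\bm Y-\bm X_n\tilde{\bm\beta}=\bm Y-\bm W\tilde\ba$ thus differs from
$\bm\varepsilon$ by a vector of norm $o_P(\sqrt n)$, and
$\|\tilde{\bm\beta}\|^2=O_P(k_n)$. The law of large numbers gives
$\sigma^2=\sigma_0^2+o_P(1)$. Finally,
\[
\E(\|\ba-\tilde\ba\|^2\mid\bm X,\bm Y,\sigma^2)
=n^{-1}\sigma^2\operatorname{tr}\tilde{\bm\Gamma}^{-1}=O_P(k_n/n),
\]
and so $\|f-f_0\|_g\le\|\ba-\ba_*\|+o(1)=o_P(1)$.
\end{proof}

The second lemma finds the law of the projection of a curve that is random in only
$p$ directions. It involves neither the data nor the splines.

\begin{lemma}\label{proj}
Let $w_n\in L_2(g)$ and $\bm D_n\in L_2(g)^p$ be nonrandom, with
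\[
\ip{\bm C}{\bm D_n^T}=\bm I,\qquad\ip{\bm C}{w_n-f_0}=\bm0,\qquad
\|\bm D_n\|_g=O(1),\qquad\|w_n-f_0\|_g\to0 .
\]
Let $\bm Z_n$ be normal $p$-vectors whose means are bounded and whose covariances
converge to a positive definite matrix. Let $\bt_n$ be a measurable minimizer over
$\Theta$ of $\bm\eta\mapsto\|w_n+n^{-1/2}\bm D_n^T\bm Z_n-f_{\bm\eta,r_n}\|_g$. Then
the total variation distance between the laws of $\bh_n=\sqrt n(\bt_n-\bt_0)$ and
$\bm Z_n$ tends to zero.
\end{lemma}

\begin{proof}
Fix $L$ and consider the event $\|\bm Z_n\|\le L$. By the triangle inequality, the
criterion differs from $\|f_0-f_{\bm\eta}\|_g$ by at most
$\|w_n-f_0\|_g+n^{-1/2}L\|\bm D_n\|_g+\delta_n=o(1)$. By (A1), $\bt_n$ therefore lies
in an open ball $\Theta_n$ around $\bt_0$ with nonrandom radius $\epsilon_n\to0$, and
we may take $\epsilon_n\ge n^{-1/4}$. For large $n$ the point $\bt_n$ is interior to
$\Theta$, so the gradient of the squared criterion vanishes there. This equation is
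linear in $\bm Z_n$:
\begin{equation}\label{foc}
\bm A_n(\bt_n)\bm Z_n=\sqrt n\,\bm b_n(\bt_n),
\end{equation}
where
\[
\bm A_n(\bt)=\bm J^{-1}\ip{\dot f_{\bt,r_n}}{\bm D_n^T},\qquad
\bm b_n(\bt)=\bm J^{-1}\ip{\dot f_{\bt,r_n}}{f_{\bt,r_n}-w_n}.
\]

By \eqref{rk} and Lemma \ref{second} in the appendix, $f_{\bt,r_n}$ and its first two
derivatives converge to $f_{\bt_0}$, $\dot f_{\bt_0}$ and $\ddot f_{\bt_0}$, uniformly
in $t$ and in $\bt\in\Theta_n$. Hence, uniformly on $\Theta_n$, we have
$\bm A_n\to\bm I$, the derivatives of $\bm A_n$ are bounded, and
\[
\dot{\bm b}_n(\bt)=\bm J^{-1}\big\{\ip{\dot f_{\bt,r_n}}{\dot f_{\bt,r_n}^T}
+\ip{\ddot f_{\bt,r_n}}{f_{\bt,r_n}-w_n}\big\}\to\bm J^{-1}\bm J=\bm I .
\]
By \eqref{orth} and the hypothesis on $w_n$,
\[
\bm b_n(\bt_0)=\ip{\bm C}{f_{\bt_0}-f_0}+\ip{\bm C}{f_0-w_n}+O(\delta_n)=o(n^{-1/2}),
\]
and so $\bm b_n\to\bm0$ uniformly on $\Theta_n$. On the ball
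$\|\bh\|<\sqrt n\epsilon_n$ define the $C^1$ map
\[
\bm T_n(\bh)=\sqrt n\,(\bm A_n^{-1}\bm b_n)(\bt_0+\bh/\sqrt n).
\]
Its $j$th partial derivative is
$\bm A_n^{-1}\partial_j\bm b_n-\bm A_n^{-1}(\partial_j\bm A_n)\bm A_n^{-1}\bm b_n$.
Thus $\bm T_n(\bm0)\to\bm0$ and $\sup\|\dot{\bm T}_n-\bm I\|\to0$. As the ball is
convex, $\bm T_n$ is one-to-one for large $n$, and
$\|\bm T_n(\bh)-\bh\|\le o(1)(1+\|\bh\|)$ uniformly.

Equation \eqref{foc} says that $\bm Z_n=\bm T_n(\bh_n)$ whenever $\|\bm Z_n\|\le L$.
For large $n$ this also forces $\|\bh_n\|\le L+1$. Let $\varphi_n$ be the density of
$\bm Z_n$. For a Borel set $\mathcal A$, put
$\mathcal A'=\mathcal A\cap\{\|\bh\|\le L+1\}$. By change of variables,
\begin{align*}
P(\bh_n\in\mathcal A)&\le P(\|\bm Z_n\|>L)+P\big(\bm Z_n\in\bm T_n(\mathcal A')\big)\\
&=P(\|\bm Z_n\|>L)+\int_{\mathcal A'}\varphi_n(\bm T_n(\bh))\,
|\det\dot{\bm T}_n(\bh)|\,d\bh\\
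&\le P(\|\bm Z_n\|>L)+P(\bm Z_n\in\mathcal A)+o(1).
\end{align*}
The last term is uniform in $\mathcal A$, because the $\varphi_n$ are uniformly bounded
and uniformly Lipschitz for large $n$, and $\mathcal A'$ lies in a fixed ball. Apply
\eqref{tv}, and let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Appendix}

Lemma \ref{proj} used the convergence of the second derivatives of the numerical
solution. No rate is required, and it follows from the conditions of Section 2 by the
usual stability argument for one-step methods.

\begin{lemma}\label{second}
$\sup_{\bt\in\Theta,\,t\in[0,1]}\|\ddot f_{\bt,r_n}(t)-\ddot f_\bt(t)\|\to0$.
\end{lemma}

\begin{proof}
The increment $\Phi$ and its derivatives in $(y,\bt)$ up to order two are continuous,
and $\Phi=F$ at $\tau=0$. Let $t$ be a grid point and let $\tau$ be at most the grid
spacing. Differentiating the RK4 step twice gives
\[
\ddot f_{\bt,r_n}(t+\tau)=\ddot f_{\bt,r_n}(t)
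+\tau\{\Phi_y\,\ddot f_{\bt,r_n}(t)+\bm\Psi\},\qquad
\bm\Psi=\Phi_{yy}\dot f\dot f^T+\Phi_{y\bt}\dot f^T+\dot f\,\Phi_{y\bt}^T+\Phi_{\bt\bt},
\]
where $\dot f=\dot f_{\bt,r_n}(t)$ and the derivatives of $\Phi$ are taken at
$(t,f_{\bt,r_n}(t),\bt,\tau)$. Differentiating \eqref{ode} twice gives
$\frac{d}{dt}\ddot f_\bt=F_y\ddot f_\bt+\bm\Psi_0$, where $\bm\Psi_0$ is the same
expression formed from $F$ and the exact solution. By \eqref{rk} and uniform continuity
on compact sets, $\Phi_y$ and $\bm\Psi$ are bounded, and they differ by $o(1)$ from
$F_y$ and $\bm\Psi_0$ throughout $[t,t+\tau]$. So $\ddot f_\bt$ obeys the same recursion
up to an error $\tau\,o(1)$, uniformly in $\bt$, $t$ and $\tau$. The difference
$u(t)=\|\ddot f_{\bt,r_n}(t)-\ddot f_\bt(t)\|$ therefore satisfies $u(0)=0$ and
$u(t+\tau)\le(1+c\tau)u(t)+\tau\,o(1)$ for a constant $c$. Iterating gives
$\sup_tu(t)\le e^c\,o(1)$.
\end{proof}

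\end{document}
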